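# Velocity-Tuned Townes Solitons in Miscible and Immiscible Planar Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minority component at rest in a planar Bose bath forms a Townes soliton only if the mixture is immiscible, and only for one atom number. We show that motion removes both restrictions. The backflow of the bath adds a scale-invariant attraction, so that the Townes number becomes a decreasing function $N_T(v)$ of the velocity, which vanishes at the speed of sound. Every atom number below the static value is then a Townes number, and in a miscible mixture every atom number is. For arbitrary masses and repulsive couplings, we construct the corresponding solitons as exact solutions of the coupled Gross-Pitaevskii equations. We prove their orbital stability under an explicit condition. At low kinetic energy, we prove that $N_T(v)$ is the exact binding threshold, with no assumption on the depletion of the bath.

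---

In two dimensions, the dispersion of a wave packet and a cubic attraction scale in the same way with its size. They can therefore balance for only one value of the norm. The nodeless state that achieves this is the Townes soliton [1]. It saturates the inequality [2]

$$G_T\|\phi\|_4^4\le\|\phi\|^2\,\|\nabla\phi\|^2,\qquad G_T\approx5.85, \tag{1}$$

where $\|\cdot\|$ and $\|\cdot\|_4$ are the $L^2$ and $L^4$ norms.

Matter-wave Townes solitons have been produced by interaction quenches [3]. Bakkali-Hassani *et al.* prepared them deterministically as a minority component in a repulsive bath [4]. Their scheme requires an immiscible mixture, $\tilde g_e=\tilde g_{22}-\tilde g_{12}^2/\tilde g_{11}<0$, and the atom number $G_T/|\tilde g_e|$. The weak breaking of scale invariance, the crossover to droplets and quantum corrections have been analyzed for packets at rest [5–8]. Setting the soliton in motion was proposed as an extension in Refs. [4,5].

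Several related moving structures are known. They include one-dimensional dark-bright solitons and travelling impurities [9], large immiscible bubbles [10] and magnetic droplets [11]. For the planar Zakharov system, in which the acoustic field is linear, travelling waves were recently constructed at small speed [12]. To our knowledge, the Townes threshold of a packet moving in a nonlinear condensate has not been determined.

In this Letter, we obtain this threshold and construct solitons all along it, for miscible as well as immiscible mixtures. The work is theoretical and stays within mean-field theory. The proofs are given in the Supplemental Material.

We consider a bath of atoms of mass $m_1$, with asymptotic density $n_\infty$ and sound speed $c=(g_{11}n_\infty/m_1)^{1/2}$. It contains $N$ atoms of mass $m_2$. We set $\hbar=m_1=c=1$ and measure densities in units of $n_\infty$. Atom numbers are then in units of $1/\tilde g_{11}=\hbar^2/(m_1g_{11})$. Three positive parameters remain:

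$$m=m_2/m_1,\qquad a=g_{12}/g_{11},\qquad b=g_{22}/g_{11}.$$

The mixture is immiscible when $a^2>b$. With $\eta=|\psi_1|^2-1$ and $\rho=|\psi_2|^2$, the fields obey

$$i\partial_t\psi_1=-\tfrac12\nabla^2\psi_1+(\eta+a\rho)\psi_1,\qquad i\partial_t\psi_2=-\tfrac1{2m}\nabla^2\psi_2+(a\eta+b\rho)\psi_2. \tag{2}$$

These equations conserve $N$, the total momentum $\mathbf P=\mathbf P_1+\mathbf P_2$, and the energy

$$E[\psi_1,\psi_2]=\frac12\int\Big(|\nabla\psi_1|^2+\frac1m|\nabla\psi_2|^2+\eta^2+2a\eta\rho+b\rho^2\Big). \tag{3}$$

Linear response suggests what to expect. Let a wide packet move along $x$ with velocity $v<1$. The continuity and Bernoulli equations give a density change $\eta=-aK\rho$ and a backflow velocity $v\,\mathbf u[\eta]$. Here $K$ and $\mathbf u$ are the Fourier multipliers

$$K=\frac{1}{1-v^2k_x^2/k^2},\qquad \widehat{\mathbf u[f]}=\frac{k_x\mathbf k}{k^2}\hat f. \tag{4}$$

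The envelope $\phi$ of the packet, with $\rho=|\phi|^2$, then has the energy

$$H_v[\phi]=\frac{\|\nabla\phi\|^2}{2m}-\frac12I_v[\phi],\qquad I_v[\phi]=\int\rho\,(a^2K-b)\rho. \tag{5}$$

This functional is of the Davey-Stewartson type, which is familiar for short waves coupled to sound [13,14]. Since $K$ depends only on the direction of $\mathbf k$, it is scale invariant at every velocity. We define its Townes number by

$$\frac1{mN_T(v)}=\sup_\phi\frac{I_v[\phi]}{\|\phi\|^2\|\nabla\phi\|^2}, \tag{6}$$

with $N_T=\infty$ if the supremum is not positive. The number $N_T(v)$ is finite exactly when $v^2>1-a^2/b$. A miscible mixture thus has a critical velocity

$$v_c=\sqrt{1-g_{12}^2/(g_{11}g_{22})}, \tag{7}$$

and we set $v_c=0$ for an immiscible one. The same change of sign of the interaction underlies the counterflow instability of uniform mixtures [15].

On $(v_c,1)$, the function $N_T$ is continuous and strictly decreasing. With $\gamma=(1-v^2)^{-1/2}$, it satisfies

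$$\frac{a^2\gamma-b}{G_T}\le\frac1{mN_T(v)}\le\min\Big\{\frac{a^2\gamma^2-b}{G_T},\ a^2\gamma\Big\}. \tag{8}$$

It therefore vanishes as $\sqrt{1-v^2}$ at the speed of sound, and takes every value in $(0,N_T(0))$ exactly once. For a miscible mixture, $N_T(0)=\infty$.

The functional (5) cannot decide whether a soliton of Eq. (2) exists or is stable, because it is flat with respect to the size. We therefore return to the full energy and eliminate the momentum as Lee, Low and Pines did for the polaron [16]. Fix $\mathbf P=mNv\,\hat{\mathbf x}$, and write $\psi_2=e^{i\mathbf k\cdot\mathbf r}\phi$ with $\mathbf k=\mathbf P_2/N$. With $M=mN$, one finds

$$E[\psi_1,\psi_2]-\frac{P^2}{2mN}=F[\psi_1,\phi]\equiv E[\psi_1,\phi]-vP_{1x}+\frac{|\mathbf P_1|^2}{2M}. \tag{9}$$

We call a state *bound* if $F<0$. Its energy is then lower than that of an infinitely spread packet in an undisturbed bath. Completing a square gives the exact identity

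$$F=H_v[\phi]+\tfrac12\big\|K^{-1/2}(\eta+aK\rho)\big\|^2+\Lambda_v[\psi_1]+\frac{|\mathbf P_1|^2}{2M}, \tag{10}$$

where

$$\Lambda_v=\tfrac12\|\nabla\psi_1\|^2-vP_{1x}+\tfrac12v^2\|\mathbf u[\eta]\|^2.$$

The last two terms of Eq. (10) select the size. For a wide packet with bath density change $\sigma$, they reduce to

$$\mathcal B[\sigma]=\frac18\|\nabla\sigma\|^2+\frac{v^2}2\int\sigma\,|\mathbf u[\sigma]|^2+\frac{v^2}{2M}\Big|\int\sigma\,\mathbf u[\sigma]\Big|^2. \tag{11}$$

The first term is the quantum pressure of the bath, and it is the only one present at rest. The second favors contraction, because backflow costs less energy where the bath is depleted. The third is a recoil energy and opposes contraction.

Let $\mathcal Q$ be the set of maximizers of Eq. (6) with $\|Q\|^2=\|\nabla Q\|^2=N_T(v)$. These are the moving Townes profiles. We define

$$B=\inf_{Q\in\mathcal Q}\mathcal B\big[-aK|Q|^2\big],\qquad\text{with } M=mN_T(v).$$

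**Theorem.** *Let $a,b,m>0$, $v_c<v_0<1$ and $N_0=N_T(v_0)$. Take $\mathcal Q$, $B$ and $\gamma$ at $v_0$.*

*(i) Existence. For every $(N,v)$ close enough to $(N_0,v_0)$ with $N>N_T(v)$, Eq. (2) has a finite-energy solution*

$$\psi_1=U(x-Vt,y),\qquad \psi_2=\phi(x-Vt,y)\,e^{imVx-i(\mu+mV^2/2)t}, \tag{12}$$

*with $\phi>0$, $\|\phi\|^2=N$ and $\mu<0$. As $(N,v)\to(N_0,v_0)$, the velocity $V$ tends to $v_0$, the size $\ell=\|\phi\|/\|\nabla\phi\|$ diverges, and the $H^1$ distance from $\ell\phi(\ell\mathbf r)$ to $\mathcal Q$ tends to zero.*

*(ii) Stability. If $B>0$, these solitons can be chosen as bound local minimizers of $E$ at fixed $N$ and $P=mNv$, and they form an orbitally stable set. At $v=v_0$ and as $N\downarrow N_0$,*

$$\frac1{\ell^2}\simeq\frac{N-N_0}{4mB},\qquad E-\frac{P^2}{2mN}\simeq-\frac{(N-N_0)^2}{16m^2B}. \tag{13}$$

*A sufficient condition for $B>0$ is*

$$mN_0v_0^2\,(1+1/\gamma)<\frac{8G_T}{3\sqrt3}\approx9.0. \tag{14}$$

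*(iii) Exact threshold. There is a universal constant $e_0>0$ with the following property. For $0<v<1$ and $mNv^2\le e_0$, a bound state with $N$ atoms and momentum $mNv$ exists if and only if $N>N_T(v)$. For $N\le N_T(v)$, the energy has no minimizer. If $mN_0v_0^2<e_0$, then $B>0$ and the solitons of (ii) minimize $E$ among all finite-energy states with the same $N$ and $\mathbf P$.*

Take $N=N_0$ and let $v\downarrow v_0$ in (i). For any prescribed $N<N_T(0)$, this gives exact solitons of arbitrarily large size with that same atom number. The scale invariance observed in Ref. [4] at a single atom number thus extends to a continuum of them. In (iii), the competing states may deplete the bath completely or contain vortices.

By Eq. (8), condition (14) holds whenever

$$a^2\gamma-b>\tfrac{3\sqrt3}{8}\,v^2(1+1/\gamma). \tag{15}$$

This condition does not involve the mass ratio. It holds for fast solitons in every mixture, and for slow solitons in every immiscible mixture. Both limits also fall under (iii). When $a^2-b\ge0.41$, it holds at all subsonic velocities.

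For the $^{87}$Rb parameters of Ref. [4], we have $m=1$, $\tilde g_{11}=0.16$, $a^2=0.9881$, $b=0.9405$ and $c\approx2.9$ mm/s. Equation (8) gives the following atom numbers.

| $v/c$ | 0 | 0.24 | 0.5 | 0.8 |
|---|---|---|---|---|
| $N_T$ | $\approx770$ | 335–475 | 95–185 | 20–52 |

Equation (15) proves stability for $0<v\le0.24c$ and for $0.8c\le v<c$. The velocity $0.24c$ corresponds to a wave number of about $1\ \mu\mathrm m^{-1}$, which two Raman beams crossing at about $7^\circ$ would provide. It lowers the Townes number by at least 38%, well beyond the 10% calibration uncertainty of that experiment.

Some questions remain open. For this mixture we have proved existence between $0.24c$ and $0.8c$, but have not determined the sign of $B$ there. This sign matters, since binding sets in below $N_T(v)$ if $B<0$. We have not evaluated $e_0$ or the size of the neighborhood in (i). We have also not proved uniqueness of the profile, so stability refers to the set of minimizers.

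In summary, the relative velocity of the two components tunes the Townes number continuously down to zero, and it produces stable planar solitons in mixtures that do not phase separate. The collisions of these solitons through their backflow, and their quantum corrections near the speed of sound, are natural next problems.

---

# SUPPLEMENTAL MATERIAL

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ when both $X\lesssim Y$ and $Y\lesssim X$. The constants are universal in Sections 2 and 3. Elsewhere they may depend on the mixture and on $v_0$.

## 1 - The critical atom number

Let $S(v)$ be the supremum in Eq. (6). We have $1\le K\le\gamma^2$, and the angular average of $K$ is $\gamma$.

If $a^2\gamma^2\le b$, then $I_v\le0$. Otherwise, take $\phi(x,y/L)$ with $L\to\infty$. Its spectrum concentrates on the $k_x$ axis, so $I_v/\|\rho\|^2\to a^2\gamma^2-b>0$. This proves the criterion leading to Eq. (7).

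The circular Townes profile gives the lower bound in Eq. (8), and Eq. (1) gives the first upper bound. For the second, let $f^2$ be the one-dimensional marginal of $\rho$ along a direction $\mathbf n$. Then $\|f\|=\|\phi\|$ and $\|f'\|\le\|\nabla\phi\|$. Since $\|f\|_\infty^2\le\|f\|\|f'\|$,

$$\int_{\mathbb R}\frac{dk}{2\pi}|k|\,|\hat\rho(k\mathbf n)|^2\le\|f^2\|\,\|(f^2)'\|\le2\|\phi\|^2\|\nabla\phi\|^2.$$

Integrating over directions gives $\int\rho K\rho\le\gamma\|\phi\|^2\|\nabla\phi\|^2$, which completes the proof of Eq. (8).

The next lemma is the usual concentration-compactness argument [14,17].

**Lemma 1.** *If $S>0$, every maximizing sequence with $\|\phi_j\|=\|\nabla\phi_j\|=1$ has a subsequence that converges in $H^1$ after translations.*

*Proof.* The norms $\|\phi_j\|_4$ are bounded below. By Lions' lemma [17], a translated subsequence has a weak limit $\phi\ne0$. Put $\phi_j'=\phi_j-\phi$. In $L^2$, $\phi^*\phi_j'$ tends to zero strongly and $|\phi_j'|^2$ tends to zero weakly. Hence $I_v[\phi_j]=I_v[\phi]+I_v[\phi_j']+o(1)$.

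With $X=\|\phi\|^2$ and $Y=\|\nabla\phi\|^2$, both in $(0,1]$, this gives $1\le XY+(1-X)(1-Y)$. Therefore $X=Y=1$. ∎

Thus $\mathcal Q$ is nonempty and compact up to translations. Testing $I_{v'}$ on a maximizer for $v<v'$ shows that $S$ increases strictly. Continuity of $S$ follows from Eq. (1), because $K$ is continuous in $v$ in the supremum norm.

The multiplier $K$ is bounded on $L^4$. The Euler-Lagrange equation then gives $Q\in H^2$, so $\sigma_Q\equiv-aK|Q|^2$ is also in $H^2$. Finally, rotating $Q$ cannot increase $I_v$. Averaging over rotations gives

$$\int\rho K\rho\ge\gamma\|\rho\|^2\qquad\text{for }\rho=|Q|^2. \tag{S1}$$

## 2 - Coordinates for a weakly perturbed bath

A finite-energy state has $\psi_2\in H^1$ and $\nabla\psi_1,\eta\in L^2$. Following Ref. [18], the bath momentum is

$$\mathbf P_1=\int\big[\mathrm{Im}(\psi_1^*\nabla\psi_1)-\nabla\Phi\big],$$

where $\nabla\Phi\in L^2$ is any gradient that makes the integrand integrable.

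A field of small energy can still have zeros, so we cannot use its modulus and phase. We refine instead a decomposition due to Gérard [19]. Let the subscripts $<$ and $>$ denote the Fourier projections on $k\le1$ and $k>1$. For real functions $s$ and $\Theta$, set

$$\psi_1=e^{i\theta}(1+w),\qquad w=s+iq,\qquad\theta=\Theta_<,\qquad q=\Theta_>. \tag{S2}$$

We write $z=(s,\Theta)$, with $\Theta$ defined up to a constant, and

$$\varepsilon^2=\|z\|^2=\|s\|_{H^1}^2+\|\nabla\Theta\|^2.$$

**Lemma 2.** *If $h=\|\nabla\psi_1\|^2+\|\eta\|^2$ is small enough, then $\psi_1$ has the form (S2) with $\varepsilon^2\lesssim h$. In a small fixed ball, $z$ is unique, and a small change $\delta\psi_1\in H^1$ changes $z$ by $O(\|\delta\psi_1\|_{H^1})$.*

*Proof.* Let $\bar\psi=\chi*\psi_1$, where $\chi$ is a smooth probability density with compact support. Then $|\bar\psi|^2-1$ equals $\chi*\eta$ minus the local variance of $\psi_1$. By Poincaré's inequality, it is uniformly $O(\sqrt h)$. Hence $\bar\psi$ has a global phase $\theta_0$, with $\nabla\theta_0=O(\sqrt h)$ in $H^1\cap L^\infty$.

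The function $w_0=e^{-i\theta_0}\psi_1-1$ satisfies

$$|w_0|\le2|\psi_1-\bar\psi|+|\eta|,\qquad \nabla w_0=e^{-i\theta_0}\nabla\psi_1-i(1+w_0)\nabla\theta_0.$$

Thus $\|w_0\|_{H^1}\lesssim\sqrt h$. The phase $\theta=\theta_0+f$ gives the form (S2) exactly when

$$f=-\theta_{0>}+\big[f-\sin f+\mathrm{Im}(e^{-if}w_0)\big]_<.$$

The right side is a contraction on a small ball of $H^2$, and its fixed point is $O(\sqrt h)$.

Now start from given coordinates, and take $\theta_0=\theta$ and $w_0=w+e^{-i\theta}\delta\psi_1$. The same contraction gives the stated dependence on $\delta\psi_1$.

For uniqueness, let $f$ be the difference of two admissible phases. Both $\|\nabla f\|_\infty$ and $\|e^{if}-1\|$ are small, and $\nabla f$ is band limited. Hence $f$ is small in $H^2$, modulo $2\pi$. It is a fixed point of the contraction with $\delta\psi_1=0$, so it vanishes. ∎

Direct computation gives $\eta=2s+|w|^2$ and

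$$\|\nabla\psi_1\|^2=\|\nabla s-q\nabla\theta\|^2+\|\nabla\Theta+s\nabla\theta\|^2,\qquad\mathbf P_1=\int\big(\eta\nabla\Theta-|w|^2\nabla q\big). \tag{S3}$$

In particular, $F$ is a continuous polynomial in $(z,\phi)$.

## 3 - Expansion of the bath energy

Define

$$\sigma=2s,\qquad \mathbf u=\mathbf u[\sigma],\qquad \mathbf R=\nabla\Theta-v\mathbf u[\eta],\qquad D=\|\nabla s\|+\|\mathbf R\|+\varepsilon^2.$$

**Lemma 3.** *For $0\le v\le1$ and small $\varepsilon$,*

$$\Lambda_v=\tfrac12\|\mathbf R\|^2+\tfrac18\|\nabla\sigma\|^2+\tfrac{v^2}2\int\sigma|\mathbf u|^2+O(\varepsilon D^2),\qquad|\mathbf P_1|^2=v^2\Big|\int\sigma\mathbf u\Big|^2+O(\varepsilon D^2). \tag{S4}$$

*Moreover,*

$$\Lambda_v\ge\tfrac14\big(\|\mathbf R\|^2+\|\nabla s\|^2\big)-C\varepsilon^4,\qquad\varepsilon\lesssim\|\eta\|+\|\mathbf R\|+\|\nabla s\|. \tag{S5}$$

*Proof.* Since $\int\eta\,\partial_x\Theta=\int\mathbf u[\eta]\cdot\nabla\Theta$, Eq. (S3) gives exactly

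$$\Lambda_v=\tfrac12\|\mathbf R\|^2+\tfrac12\|\nabla s-q\nabla\theta\|^2+\int s\nabla\theta\cdot\nabla\Theta+\tfrac12\|s\nabla\theta\|^2+v\int|w|^2\partial_xq.$$

We have $D\lesssim\varepsilon$ and $\|\eta-\sigma\|=\|w\|_4^2\lesssim\varepsilon^2$, so $\|\nabla\Theta-v\mathbf u\|\lesssim D$. Also $\|\mathbf u_>\|\le\|\nabla\mathbf u\|\lesssim D$. Projecting on high and low wave numbers gives

$$\|q\|_{H^1}+\|\nabla\theta-v\mathbf u\|+\|\nabla\nabla\theta\|\lesssim D,\qquad\|\nabla\theta\|_\infty\lesssim\varepsilon.$$

Equation (1) then gives

$$\|w\|_4^2+\|\mathbf u\|_4^2+\|\nabla\theta\|_4^2\lesssim\varepsilon D. \tag{S6}$$

It follows that $\|q\nabla\theta\|$ and $\|s\nabla\theta\|$ are $O(\varepsilon D)$, and that the last term of $\Lambda_v$ is $O(\varepsilon D^2)$. For the cubic term, we write

$$\nabla\theta\cdot\nabla\Theta-v^2|\mathbf u|^2=\nabla\theta\cdot(\nabla\Theta-v\mathbf u)+v\mathbf u\cdot(\nabla\theta-v\mathbf u).$$

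By Hölder's inequality, its integral against $s$ is $O(\varepsilon D^2)$. Similarly, $\mathbf P_1=v\int\sigma\mathbf u+O(\varepsilon D)$, and the main term is $O(\varepsilon^2)$. Since $\varepsilon^2\le D$, this proves Eq. (S4).

The first part of Eq. (S5) follows from $|\int\sigma|\mathbf u|^2|\lesssim\varepsilon^2\|\nabla s\|$ and Young's inequality. The second follows from $2s=\eta-|w|^2$ and $\nabla\Theta=\mathbf R+v\mathbf u[\eta]$. ∎

## 4 - Sign of the coefficient $B$

In this section and the next, $M>0$ is an independent parameter in Eqs. (9)–(11). We write $B(M)=\inf_{\mathcal Q}\mathcal B[\sigma_Q]$.

Let $\rho=|Q|^2$, $\sigma=\sigma_Q$ and $\mathbf u=\mathbf u[\sigma]$. Equation (S1) and the Cauchy-Schwarz inequality give $\int\rho K\rho\le\|K\rho\|^2/\gamma$. Therefore

$$v^2\|\mathbf u\|^2=\|\sigma\|^2-\int\sigma K^{-1}\sigma\ge(1-1/\gamma)\|\sigma\|^2,$$

which is equivalent to $\|\sigma\|^2\le(1+1/\gamma)\|\mathbf u\|^2$.

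Next, apply Eq. (1) to $|\mathbf u|$ after an area-preserving stretch of the plane:

$$G_T\|\mathbf u\|_4^4\le\|\mathbf u\|^2\Big(\tfrac1{\sqrt3}\|\partial_x\mathbf u\|^2+\sqrt3\,\|\partial_y\mathbf u\|^2\Big)\le\tfrac{3\sqrt3}8\|\mathbf u\|^2\|\nabla\sigma\|^2.$$

The last step uses $\tau[\tau/\sqrt3+\sqrt3(1-\tau)]\le3\sqrt3/8$ for $\tau=k_x^2/k^2\in[0,1]$.

Set $X=\|\nabla\sigma\|$ and $Z=\|\mathbf u\|^2=\int\sigma u_x$. Since $|\int\sigma|\mathbf u|^2|\le\|\sigma\|\|\mathbf u\|_4^2$, we obtain

$$\mathcal B\ge\frac{X^2}8-\frac{v^2C_*}2XZ+\frac{v^2Z^2}{2M},\qquad C_*^2=\frac{3\sqrt3}{8G_T}\Big(1+\frac1\gamma\Big).$$

This quadratic form is positive definite when $Mv^2C_*^2<1$, and $Z$ is bounded below on $\mathcal Q$. This proves criterion (14). It also shows that

$$B(1)>0\quad\text{for every mixture and every }v\in(v_c,1). \tag{S7}$$

With $t=1/\gamma$, Eq. (15) reads $a^2-bt>\frac{3\sqrt3}8t(1-t)(1+t)^2$. The right side is largest at $t=(1+\sqrt{17})/8$, where it is below $0.41$. This gives the condition $a^2-b\ge0.41$ of the main text.

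## 5 - Construction of the solitons

Fix $M_0$ such that $B_0=B(M_0)>0$ at the velocity $v_0$. We minimize $F$ under the constraints $\|\phi\|^2\le N$ and $\|z\|\le\delta$, for parameters $(N,v,M)$ close to $(N_0,v_0,M_0)$.

**Lemma 4.** *Consider a sequence with $(N,v,M)\to(N_0,v_0,M_0)$, $\|\phi\|^2\le N$, $0<\varepsilon\to0$ and $F\le\varepsilon^4$. Then $\|\phi\|^2\to N_0$ and $\|\rho\|\asymp\|\nabla\phi\|\asymp\varepsilon$. Along a subsequence and after translations, $\ell\phi(\ell\mathbf r)$ converges in $H^1$ to some $Q\in\mathcal Q$, and*

$$F\ge H_v[\phi]+\big(B_0-o(1)\big)\ell^{-4}. \tag{S8}$$

*Proof.* Equation (6) gives $H_v\ge-o(1)\|\rho\|^2$. Equations (10) and (S5) then give

$$\|\eta+aK\rho\|^2+\|\mathbf R\|^2+\|\nabla s\|^2\lesssim\varepsilon^4+o(\|\rho\|^2).$$

Since $\|\eta\|\lesssim\varepsilon$, we get $\|\rho\|\lesssim\varepsilon$, so the left side is $o(\varepsilon^2)$. The second part of Eq. (S5) now gives $\varepsilon\lesssim\|\rho\|$.

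Equation (10) also gives $H_v=o(\varepsilon^2)$. With Eq. (1), this implies $\|\nabla\phi\|\asymp\varepsilon$ and $mI_v/\|\nabla\phi\|^2\to1$. Hence $\|\phi\|^2\to N_0$, and the rescaled functions form a maximizing sequence for Eq. (6) at $v_0$. Lemma 1 gives their convergence. It follows that $\tilde\sigma=\ell^2\sigma(\ell\mathbf r)$ tends to $\sigma_Q$ in $L^2$.

By Eq. (S4) and scaling,

$$\ell^4(F-H_v)\ge\mathcal B[\tilde\sigma]-C\varepsilon\|\nabla\tilde\sigma\|^2-C\varepsilon.$$

The cubic term of $\mathcal B[\tilde\sigma]$ is $O(\|\nabla\tilde\sigma\|)$. If $\|\nabla\tilde\sigma\|\to\infty$, the right side therefore tends to $+\infty$. If $\|\nabla\tilde\sigma\|$ stays bounded, then $\tilde\sigma$ and $\mathbf u[\tilde\sigma]$ converge weakly in $H^1$ and strongly in $L^4$. The lower limit is then at least $\mathcal B[\sigma_Q]\ge B_0$. ∎

*An energy barrier.* At the limiting parameters, $H_v\ge0$. Lemma 4 implies, by contradiction, that there are $c_1,\delta>0$ with $F\ge c_1\varepsilon^4$ for all $\varepsilon\le\delta$. We may take $\delta$ as small as we wish.

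On the admissible states with $F\le1$, $\phi$ is bounded in $H^1$, because $2a\eta\rho+b\rho^2\ge-a^2\eta^2/b$. Changing the parameters slightly, and renormalizing $\phi$ accordingly, thus changes $F$ by a uniformly small amount. This has two consequences:

- For nearby parameters, $F\ge c_1\delta^4/2$ on the sphere $\varepsilon=\delta$.
- All admissible states with $F<0$ have $\varepsilon\to0$ as the parameters converge, so Lemma 4 applies to them.

*Trial states.* Take a profile $Q$ at the velocity $v$, and put $\nu=N/N_T(v)$. Choose

$$\phi=\sqrt\nu\,\ell^{-1}Q(\mathbf r/\ell),\qquad2s=-aK\rho,\qquad\nabla\Theta=v\,\mathbf u[2s].$$

Then $\varepsilon=O(\ell^{-1})$ and $D=O(\ell^{-2})$. By Eq. (S6), both $\|\mathbf R\|$ and $\|\eta+aK\rho\|$ are $O(\ell^{-3})$. Hence

$$F=-\frac{N(\nu-1)}{2m\ell^2}+\frac{\mathcal B[\nu\sigma_Q]}{\ell^4}+O(\ell^{-5}). \tag{S9}$$

The infimum $F_*$ is therefore negative whenever $N>N_T(v)$.

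Replacing $\phi$ by $|\phi|$ does not increase $F$. For $M=mN$, a real $\phi$ gives a state of total momentum $\mathbf P$ through $\mathbf k=(\mathbf P-\mathbf P_1)/N$. Bound states thus exist for every $N>N_T(v)$. If $B<0$, Eq. (S9) gives them at $N=N_T(v)$ too, and by continuity slightly below it.

*Compactness.* Fix nearby parameters with $N>N_T(v)$, and take a minimizing sequence $(z_j,\phi_j)$. Since $F\ge-C\varepsilon^2$ and $F_*<0$, the $\varepsilon_j$ are bounded below. By Lemma 4, the sizes $\ell_j\asymp1/\varepsilon_j$ are bounded, and the rescaled profiles are close to $\mathcal Q$. After translations, a fixed disk therefore contains at least $3N_0/4$ atoms.

Pass to a weak limit $(z,\phi)$, and let $(z_j',\phi_j')$ be the remainder. For large $j$, we have $\|\phi_j'\|^2\le N_0/2$.

By Eq. (S3), each cubic or quartic monomial in $E$ and $\mathbf P_1$ has at most one factor that is bounded only in $L^2$. Its other factors are among $s$, $q$, $\nabla\theta$, $\phi$ and $\phi^*$. These are bounded in $H^1$ and converge locally in $L^4$. All terms that mix the limit and the remainder thus tend to zero. The mixed quadratic terms do so by weak convergence. With $\mathbf V=v\hat{\mathbf x}-\mathbf P_1[z]/M$, we obtain

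$$F[z_j,\phi_j]\ge F[z,\phi]+E[z_j',\phi_j']-\mathbf V\cdot\mathbf P_1[z_j']+o(1).$$

For small $\delta$, $|\mathbf V|$ is close to $v_0$, so $N_T(|\mathbf V|)\ge3N_0/4$. Apply Eq. (10), without its last term, to the remainder and in the direction of $\mathbf V$. There $H_{|\mathbf V|}[\phi_j']\ge\|\nabla\phi_j'\|^2/(6m)$. Together with Eqs. (1) and (S5), this gives, for small $\delta$,

$$E[z_j',\phi_j']-\mathbf V\cdot\mathbf P_1[z_j']\gtrsim\|z_j'\|^2+\|\nabla\phi_j'\|^2.$$

Since $F[z,\phi]\ge F_*$, the right side tends to zero, and $(z,\phi)$ is a minimizer. The barrier gives $\|z\|<\delta$.

To see that no atoms are lost, count degrees in the polynomial $F$. Using $\|\rho\|\asymp\|\nabla\phi\|\asymp\varepsilon\ll1$, we find

$$\frac d{d\lambda}F[\lambda^2z,\lambda\phi]\Big|_{\lambda=1}=4F_*-\frac{\|\nabla\phi\|^2}m+O(\varepsilon^3)<0. \tag{S10}$$

The constraint is therefore saturated: $\|\phi\|^2=N$. Hence every minimizing sequence has a subsequence that converges strongly after translations.

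*The travelling wave.* The pair $(z,|\phi|)$ is also a minimizer. The maximum principle gives $|\phi|>0$, and the equality $\|\nabla\phi\|=\|\nabla|\phi|\|$ then forces a constant phase. We take $\phi>0$.

Rotating the fields changes only the term $-vP_{1x}$ of $F$. Thus $\mathbf P_1$ points along $\hat{\mathbf x}$, and $\mathbf V=V\hat{\mathbf x}$ with $V=v-O(\varepsilon^2)$.

By Lemma 2, all small $H^1$ variations of the bath field $U$ are admissible. The Euler-Lagrange equations are

$$-iV\partial_xU=-\tfrac12\nabla^2U+(\eta+a\rho)U,\qquad\mu\phi=-\tfrac1{2m}\nabla^2\phi+(a\eta+b\rho)\phi.$$

They state that Eq. (12) solves Eq. (2). The left side of Eq. (S10) equals $2\mu N$, so $\mu<0$.

The parameter $M$ enters these equations only through $V$. By Eq. (S7), we may thus always choose $M=M_0=1$. With Lemma 4, this proves (i).

If $B>0$, we choose $M=mN$ instead. The total momentum is then $mNV+P_{1x}=mNv$. By Eq. (9), the soliton is a bound local minimizer of $E$ at fixed $N$ and $\mathbf P$.

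At $v=v_0$, put $d=(N-N_0)/(2m)$. Equations (S8) and (S9) give, for the size $\ell$ of any minimizer,

$$-\frac{(1+o(1))\,d}{\ell^2}+\frac{B-o(1)}{\ell^4}\le F_*\le-\big(1-o(1)\big)\frac{d^2}{4B}.$$

This forces $\ell^{-2}\simeq d/(2B)$ and $F_*\simeq-d^2/(4B)$, which is Eq. (13).

## 6 - Orbital stability

Let $B>0$ and $M=mN$. Let $\mathcal S$ be the set of states $(z,e^{imVx}\phi)$ obtained from all the minimizers, including their translations and constant phases. We use the distance $\|z-z'\|+\|\psi_2-\psi_2'\|_{H^1}$.

We consider finite-energy solutions in the usual sense: $\psi_i(t)-\psi_i(0)$ is continuous in $H^1$, and $E$, $N$ and $\mathbf P$ are conserved. Orbital stability means that such solutions stay arbitrarily close to $\mathcal S$ at all times if they start close enough to it. We follow the argument of Cazenave and Lions [20].

Take a sequence of solutions whose initial distance to $\mathcal S$ tends to zero. Their conserved quantities $E_j$, $N_j$ and $\mathbf P_j$ tend to those of the solitons. At each time, remove the wave vector $\mathbf k_j=(\mathbf P_j-\mathbf P_1)/N_j$ from $\psi_2$, and normalize the envelope to $N$.

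As long as $\|z(t)\|\le\delta$, Eq. (9) gives $F=F_*+o(1)<0$, uniformly in $t$. By Lemma 2, $z(t)$ is continuous. The barrier then prevents it from reaching $\|z\|=\delta$.

For any choice of times $t_j$, these states therefore form a minimizing sequence. By Section 5, a translated subsequence converges to a minimizer, and $\mathbf k_j\to mV\hat{\mathbf x}$. The distance to $\mathcal S$ thus tends to zero uniformly in time. This completes the proof of (ii).

## 7 - The exact threshold at arbitrary depletion

Let $0<v<1$ and $M=mN$. For any finite-energy bath field, set $h_v=\|\nabla\psi_1\|^2+v^2\|\eta\|^2$.

The dilated field $\tilde\psi(\mathbf r)=\psi_1(\mathbf r/v)$ satisfies $h_1[\tilde\psi]=h_v[\psi_1]$ and $\Lambda_1[\tilde\psi]=\Lambda_v[\psi_1]$. Lemmas 2 and 3, applied to $\tilde\psi$, give universal constants $h_*,C_0>0$ such that

$$\Lambda_v\ge-C_0h_v^2\qquad\text{whenever }h_v\le h_*. \tag{S11}$$

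We choose

$$e_0=\min\{h_*/2,\ 1/(64C_0),\ 4\}.$$

Assume that $Mv^2\le e_0$ and that

$$\frac{G_T}M+b\ge\frac{a^2}{1-v^2/2}. \tag{S12}$$

Since $\gamma>1/(1-v^2/2)$, Eq. (8) shows that this holds for $N\le N_T(v)$ and in a neighborhood of $(N_0,v_0)$. It also holds when $N_T(v)=\infty$, because then $b\ge a^2\gamma^2$.

Equations (1) and (S12) give, after minimizing pointwise over $\rho$,

$$E[\psi_1,\phi]\ge\tfrac12\|\nabla\psi_1\|^2+\tfrac14v^2\|\eta\|^2\ge\tfrac14h_v.$$

Now take any finite-energy state with $F\le0$. Equation (9) gives

$$\tfrac14h_v\le vP_{1x}-\frac{|\mathbf P_1|^2}{2M}\le\tfrac12Mv^2.$$

It follows that $h_v\le h_*$. It also follows that $vP_{1x}\ge h_v/4$, and hence

$$\frac{|\mathbf P_1|^2}{2M}\ge\frac{h_v^2}{32Mv^2}\ge2C_0h_v^2.$$

The recoil energy thus exceeds the largest gain allowed by Eq. (S11). Equation (10) becomes

$$0\ge F\ge H_v[\phi]+\tfrac12\big\|K^{-1/2}(\eta+aK\rho)\big\|^2+C_0h_v^2. \tag{S13}$$

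If $N\le N_T(v)$, then $H_v\ge0$. Equation (S13) forces $\eta=0$ and then $\rho=0$, which is impossible for $N>0$. Hence $F>0$ for every state. Spreading the packet in a uniform bath gives $F\to0$, so the infimum is not attained. For $N>N_T(v)$, bound states exist by Eq. (S9).

Finally, let $mN_0v_0^2<e_0$. Since $e_0\le4$, condition (14) holds and $B>0$. As $(N,v)\to(N_0,v_0)$, we have $H_v\ge-o(1)\|\rho\|^2$. We also have $\|\rho\|^2\lesssim\|\eta+aK\rho\|^2+h_v$. Equation (S13) then gives $h_v=o(1)$ for all states with $F\le0$.

By Lemma 2, all these states lie in the ball $\|z\|<\delta$. The minimizers of Section 5 are therefore global minimizers, which proves (iii). ∎
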